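\documentclass[12pt,a4paper,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{maintheorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{corollary}[lemma]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[lemma]{Remark}

\newcommand{\A}{\mathbb A}
\newcommand{\C}{\mathbb C}
\newcommand{\F}{\mathbb F}
\newcommand{\FF}{\mathbf F}
\newcommand{\p}{\mathbb P}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Sym}{\mathfrak S}
\newcommand{\Alt}{\mathfrak A}
\DeclareMathOperator{\Aff}{Aff}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Ax}{Ax}
\DeclareMathOperator{\Bir}{Bir}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\GU}{GU}
\DeclareMathOperator{\PGL}{PGL}
\DeclareMathOperator{\PSU}{PSU}
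\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\rk}{rk}
\newcommand{\bp}{\Bir(\p^2_k)}

\title[Derived length in the Cremona group over any field]{Solvable subgroups of the plane Cremona group over an arbitrary field}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine, for every field $k$, the maximal derived length of a solvable subgroup of the plane Cremona group over $k$. It is $5$ if $\operatorname{char}k\neq2$ and $-1$ is a sum of two squares in $k$, or if $k$ contains the field with four elements. It is $4$ for all other fields. We also describe the subgroups of derived length $5$. The key step, which is new even over $\C$, is that a solvable subgroup containing a loxodromic element has derived length at most $4$.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $G$ be a group. We write $G=D^0G$, $G'=D^1G$, $D^2G,\dots$ for its derived series and, if $G$ is solvable, $\ell(G)$ for its derived length. The group is \emph{metabelian} if $\ell(G)\le2$. As in \cite{FH}, we put
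\[ \psi(\Gamma):=\sup\{\ell(G)\mid G\subseteq\Gamma\text{ is solvable}\}. \]

The values of $\psi(\GL_n(\C))$ and $\psi(\Sym_n)$ go back to Newman \cite{Newman}, and Furter and Poloni obtained $\psi(\Aut(\A^2_\C))=5$ \cite{FP}. Solvable subgroups of the complex plane Cremona group were studied by D\'eserti \cite{Deserti} and by Urech, who bounded their derived length by $8$ \cite{Urech}. Recently Furter and Hed\'en proved that
\[ \psi(\Bir(\p^2_\C))=5 \]
\cite[Theorem~1]{FH}. Derived length is detected on finitely generated subgroups, so their upper bound holds over every field of characteristic zero. This leaves open the value over fields such as $\Q$ and $\R$, and we know of no earlier bound in positive characteristic. Our main result gives the exact value for every field.

\begin{maintheorem}\label{thm:main}
Let $k$ be a field. Then
\[
\psi(\bp)=
\begin{cases}
5&\text{if $\operatorname{char}k\ne2$ and $-1$ is a sum of two squares in $k$,}\\
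5&\text{if $\operatorname{char}k=2$ and $\FF_4\subseteq k$,}\\
4&\text{otherwise.}
\end{cases}
\]
\end{maintheorem}

Thus the value is $5$ for all algebraically closed fields and all fields of odd characteristic. It is $4$ for $\Q$, for $\R$, and for $\FF_{2^n}$ with $n$ odd.

We deduce Theorem~\ref{thm:main} by Galois descent from a description of the extremal subgroups. In characteristic $2$, the unitary group $\GU_3(2)\subseteq\GL_3(\FF_4)$, of order $648$, acts on the Fermat cubic surface $X^3+Y^3+Z^3+W^3=0$ through the first three coordinates.

\begin{maintheorem}\label{thm:extremal}
Let $k$ be algebraically closed of characteristic $p\ge0$, and let $G\subseteq\bp$ be solvable with $\ell(G)\ge5$. Then $\ell(G)=5$ and one of the following holds:
\begin{enumerate}
\item[(i)] $p\neq2$, and $G$ preserves a pencil of curves of geometric genus at most one and acts on its base as $\Sym_4$;
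\item[(ii)] $p\ne2$, and $G$ is conjugate to a subgroup of $\Aff_2(k)$ acting on the line at infinity as $\Sym_4$;
\item[(iii)] $p=2$, and $G$ is conjugate to $\GU_3(2)$ acting on the Fermat cubic.
\end{enumerate}
\end{maintheorem}

All three cases occur. In particular, over an algebraically closed field of characteristic $2$ the maximum is attained by a single conjugacy class of subgroups, and these are finite. The main ingredient is the following bound. Over $\C$ it improves the bound $5$ of \cite[\S5.1]{FH}; we do not claim that it is optimal.

\begin{maintheorem}\label{thm:lox}
Over any field, a solvable subgroup of $\bp$ containing a loxodromic element has derived length at most $4$.
\end{maintheorem}

The proof starts as in \cite{FH}. Such a group $H$ preserves the axis of a loxodromic element, and the hard case is when the subgroup $F$ fixing the axis pointwise is finite. Furter and Hed\'en then use Blanc's classification of maximal algebraic subgroups over $\C$ to show that $\ell(F)\le4$, and that $\ell(F)=4$ is impossible. Their bound $4$ for finite subgroups fails in every positive characteristic (Remark~\ref{rem:finite}), and Theorem~\ref{thm:lox} also requires us to handle $\ell(F)=3$.

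We therefore bound $D^2H$ rather than $F$. When $\ell(F)\ge3$, the Sarkisov program makes $F$ act with invariant Picard rank two on $\p^1\times\p^1$ or on a del Pezzo surface of degree at most $6$. In most cases this forces the Sylow subgroups of odd order of $F$ to be cyclic. Since $H/F$ is cyclic or dihedral, $D^2H$ is then a $2$-group, and the geometry shows that it is metabelian.

Section~\ref{sec:bounded} treats groups preserving a pencil or acting on a del Pezzo surface. Section~\ref{sec:tools} prepares the tools for the case where $F$ is finite, which is settled in Section~\ref{sec:normaliser}. Theorem~\ref{thm:lox} is proved in Section~\ref{sec:lox}, and Theorems~\ref{thm:extremal} and~\ref{thm:main} in Section~\ref{sec:proof}.

Until \S\ref{sec:examples}, the field $k$ is algebraically closed of characteristic $p\ge0$. If $p=0$, a $p$-group means the trivial group. We write $O_q(F)$ for the largest normal $q$-subgroup of a finite group $F$, and $\F_1$ for the blow-up of a point of $\p^2$.

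\section{Linear groups, pencils and del Pezzo surfaces}\label{sec:bounded}

\subsection{Subgroups of $\PGL_2$, $\GL_2$ and $\PGL_3$}

The facts in this subsection are essentially classical. We include proofs because we need them in every characteristic.

\begin{lemma}\label{lem:pgl2}
Let $K$ be algebraically closed. A solvable subgroup $B\subseteq\PGL_2(K)$ is of one of the following types:
\begin{enumerate}
\item[(a)] $B$ fixes a point of $\p^1$;
\item[(b)] $B$ preserves a pair of points;
\item[(c)] $\operatorname{char}K\ne2$ and $B\simeq\Alt_4$ or $\Sym_4$.
\end{enumerate}
In particular, either $B$ is metabelian, or $B\simeq\Sym_4$ and $\operatorname{char}K\ne2$.
\end{lemma}

\begin{proof}
Assume $B\ne1$, and let $A$ be the last nontrivial term of its derived series. If $A$ has a fixed point, its one or two fixed points are permuted by $B$. Otherwise, an element $1\ne a\in A$ has two fixed points, exchanged by some $b\in A$. In a suitable coordinate $a(z)=\lambda z$ and $b(z)=1/z$, and $ab=ba$ gives $\lambda=-1\ne1$. The Klein group $\langle a,b\rangle$ is its own centraliser, hence equals $A$, and its normaliser is $\Sym_4$. So $B$ is $\Alt_4$, $\Sym_4$ or a $2$-group. In the last case $B$ preserves the pair of fixed points of a central involution.
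\end{proof}

\begin{lemma}\label{lem:gl2}
Let $K$ be algebraically closed, let $\Lambda\subseteq\GL_2(K)$ be solvable, and let $B$ be its image in $\PGL_2(K)$. If $B$ is of type \textup{(a)} or \textup{(b)}, then $\Lambda$ is metabelian. If $B$ is of type \textup{(c)} and $\Lambda_+\subseteq\Lambda$ has index at most $2$, then $\Lambda_+'$ contains a quaternion group $Q_8\subseteq\SL_2(K)$, which is irreducible and has centre $\{\pm I\}$. In all cases $\ell(\Lambda)\le4$, and equality implies $B\simeq\Sym_4$.
\end{lemma}

\begin{proof}
In types (a) and (b) the group is triangular or monomial. In type (c), the image of $\Lambda_+'\subseteq\SL_2(K)$ contains the Klein group $\Alt_4'$. Its preimage in $\SL_2(K)$ is $Q_8$, and no proper subgroup of $Q_8$ maps onto it. Finally, $\ell(\Lambda)\le1+\ell(B)$.
\end{proof}

\begin{lemma}\label{lem:pgl3}
Let $G\subseteq\PGL_3(k)$ be solvable.
\begin{enumerate}
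\item If $\ell(G)\ge5$, then $\ell(G)=5$ and $p\neq2$. Moreover, $G$ fixes a point, or preserves a line and acts on it as $\Sym_4$.
\item If $\ell(G)\ge5$ and $G$ is finite, then $G$ does not embed in $\GL_7(\C)$.
\item If $G$ is a finite $2$-group or a finite $p$-group, then $G$ is metabelian.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Let $A$ be the last nontrivial term of the derived series of $G$. Suppose that two elements of $A$ have non-commuting lifts to $\GL_3(k)$. Their commutator is a primitive cube root of unity $\omega$, so in suitable coordinates the two elements are $\operatorname{diag}(1,\omega,\omega^2)$ and a cyclic permutation. They generate a group $(\Z/3\Z)^2$ which is its own centraliser, and thus equals $A$. Since $G$ preserves the commutator pairing on $A$, we get $G/A\subseteq\SL_2(\FF_3)$ and $\ell(G)\le4$, a contradiction.

So the lifts commute, and $G$ permutes their common eigenspaces. Hence $G$ preserves a point, a line or a triangle. A triangle would give $\ell(G)\le3$. The stabiliser of a point or of a line is isomorphic to $k^2\rtimes\GL_2(k)$. The image $\Lambda$ of $G$ in $\GL_2(k)$ has $\ell(\Lambda)\ge4$, and Lemma~\ref{lem:gl2} gives the result.

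(2) With this notation, $V:=G\cap k^2$ is nontrivial, so it is an elementary abelian $p$-group with $p$ odd. Every nontrivial subgroup of $Q_8\subseteq\Lambda$ contains $-I$, so $Q_8$ acts freely on the nontrivial characters of $V$. A faithful complex representation of $G$ contains a whole orbit of such characters, and has dimension at least $8$.

(3) The group lifts to $\SL_3(k)$. A $p$-group is then unitriangular. If $p\ne2$, a $2$-group is conjugate into $\GL_2(k)\times k^*$, and Lemma~\ref{lem:gl2} applies.
\end{proof}

\subsection{Invariant pencils}

By a \emph{pencil} we mean a subfield $L=k(t)$ which is algebraically closed in $k(x,y)$. Then $k(x,y)\otimes_L\overline L$ is a field \cite[Chapter~7]{Badescu}. It is the function field of a smooth projective curve $E$ over $\overline L$, whose genus is the \emph{genus} of the pencil. With this convention a quasi-elliptic pencil has genus zero.

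\begin{proposition}\label{prop:pencil}
Let $G\subseteq\bp$ be a solvable group preserving a pencil of genus at most one. Let $B\subseteq\PGL_2(k)$ be the group induced on the base, and put $m:=\max(2,\ell(B))$. Then $\ell(G)\le m+2$. In particular $\ell(G)\le5$, and equality implies $B\simeq\Sym_4$ and $p\ne2$.

If the genus is one and $G$ contains no nontrivial translation of $E$, then $\ell(G)\le m+1\le4$.
\end{proposition}

\begin{proof}
The kernel $N$ of $G\to B$ embeds in $\Aut(E)$.

Suppose that $E$ has genus zero. If $N$ is metabelian we are done. Otherwise $N\simeq\Sym_4$ by Lemma~\ref{lem:pgl2}. This group has trivial centre and no outer automorphism, so $G\simeq N\times B$ and $\ell(G)\le3$.

Suppose that $E$ has genus one. Let $A$ be the quotient of $\Aut(E)$ by the translations, and let $\chi\colon A\to\overline L^*$ be its action on regular differentials. The values of $\chi$ are roots of unity, so they lie in $k$. We claim that the group $\Aut(A,\chi)$ of automorphisms of $A$ preserving $\chi$ is metabelian. By \cite[III.10 and Appendix~A]{Silverman} there are three cases.
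\begin{itemize}
\item $A$ is cyclic. Then $\Aut(A)$ is abelian.
\item $p=3$ and $A\simeq\Z/3\Z\rtimes\Z/4\Z$. Then $\Aut(A)$ is dihedral of order $12$.
\item $p=2$ and $A\simeq\SL_2(\FF_3)$. Then $\chi$ has order $3$. The odd elements of $\Aut(A)\simeq\Sym_4$ invert $A/A'\simeq\Z/3\Z$, so $\Aut(A,\chi)\simeq\Alt_4$.
\end{itemize}
This proves the claim.

Let $\widetilde G$ be the group of automorphisms of $k(x,y)\otimes_L\overline L$ extending an element of $G$. It maps onto $G$, and acts on $E$ semilinearly over $\overline L$ and linearly over $k$. Thus it normalises the translations and acts on $A$ through $\Aut(A,\chi)$. So the subgroup $T\subseteq N$ of translations is normal in $G$, and $D^2G$ centralises $N/T\subseteq A$. Since $D^mG\subseteq N\cap D^2G$, we obtain $D^{m+1}G\subseteq T$, and $T$ is abelian.
\end{proof}

\subsection{Del Pezzo surfaces}

Let $S$ be a del Pezzo surface of degree $d$. The following facts hold in every characteristic; see \cite[Chapter~8]{CAG}, \cite[\S2]{DD} and \cite{DM}.

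If $d=7$, then $\Aut(S)\subseteq\Aut(\p^1\times\p^1)$. If $d=6$, then $\Aut(S)=T\rtimes(\Sym_3\times\Z/2\Z)$, where $\Sym_3$ permutes the coordinates of $T=(k^*)^3/k^*$. If $d=5,4,3,2,1$, then $\Aut(S)$ embeds in the Weyl group of the root lattice $K_S^\perp$, of type $A_4,D_5,E_6,E_7,E_8$ respectively. The Weyl group permutes transitively the bases $(e_0,\dots,e_{9-d})$ of $\Pic(S)$ given by the presentations of $S$ as a blow-up of $\p^2$.

If $d=2$, the anticanonical map $S\to\p^2$ is a separable double cover, with Geiser involution $\gamma$. If $d=1$, the generic member of the pencil $|-K_S|$ is an elliptic curve with origin at the base point, and its inversion is the Bertini involution $\beta$. Both $\gamma$ and $\beta$ act as $-1$ on $K_S^\perp$.

\begin{proposition}\label{prop:dp}
Let $S$ be a del Pezzo surface other than $\p^2$ and $\F_1$, and let $G\subseteq\Aut(S)$ be solvable with $\ell(G)\ge5$. Then $p=2$, the surface $S$ is the Fermat cubic, and $G$ is conjugate to $\GU_3(2)$. This group has derived length $5$.
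\end{proposition}

\begin{proof}
We use $\psi(\Sym_5)=\psi(\Sym_6)=3$ \cite{Newman}. For $d=8,7$ we have $\ell(G)\le3+1$, and for $d=6,5$ we have $\ell(G)\le3$. For $d=4$ the Weyl group is $(\Z/2\Z)^4\rtimes\Sym_5$, so $\ell(G)\le4$. For $d=1$, the group $G$ fixes the base point of $|-K_S|$, so $\ell(G)\le4$ by the last assertion of Proposition~\ref{prop:pencil}.

For $d=2$, write $W(E_7)=\langle\gamma\rangle\times W^+$, where $W^+$ is the kernel of the determinant. The group $\langle G,\gamma\rangle\cap W^+$ has the same derived length as $G$, and embeds both in $\PGL_3(k)$ and in $\GL_7(\Z)$. This contradicts Lemma~\ref{lem:pgl3}(2).

Hence $d=3$. By \cite[Theorem~1.1]{DD}, either $p=2$ and $S$ is the Fermat cubic with $\Aut(S)=\PSU_4(2)$, or $\Aut(S)$ is one of the following: $\Sym_5$; a group with an abelian normal subgroup and quotient contained in $\Sym_4$; a semidirect product $\mathcal H\rtimes C$, with $C$ cyclic and $\mathcal H$ the Heisenberg group of order $27$. These three kinds of groups have $\psi\le4$. So $G\subseteq\PSU_4(2)$.

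The five conjugacy classes of maximal subgroups of $\PSU_4(2)$ are
\[ 2^4\rtimes\Alt_5,\quad\Sym_6,\quad3^3\rtimes\Sym_4,\quad2.(\Alt_4\times\Alt_4).2,\quad\GU_3(2)=\mathcal H\rtimes\SL_2(\FF_3); \]
see \cite{Atlas}. The first four have $\psi\le4$. In the last one, $\SL_2(\FF_3)$ acts naturally on $\mathcal H/\mathcal H'=\FF_3^2$, and the derived series is
\[ \GU_3(2)\;\triangleright\;\mathcal H\rtimes Q_8\;\triangleright\;\mathcal H\rtimes\{\pm I\}\;\triangleright\;\mathcal H\;\triangleright\;\Z/3\Z\;\triangleright\;1. \]
Proper subgroups of $\mathcal H$ are abelian and proper subgroups of $\SL_2(\FF_3)$ are metabelian. Therefore no proper subgroup of $\GU_3(2)$ has derived length~$5$.
\end{proof}

\section{Tools for the normaliser theorem}\label{sec:tools}

\subsection{Results on the Cremona group}

The group $\bp$ acts by isometries on the Picard--Manin hyperbolic space \cite{Cantat}; see \cite[\S\S1--3]{CGL} and \cite{Lamy} for arbitrary characteristic. A set of transformations is \emph{bounded} if their degrees are bounded or, equivalently, if they move a given point of this space by a bounded amount. An element $f$ is loxodromic if and only if $\deg(f^n)$ grows exponentially. We will use the following results, all valid in any characteristic.

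\begin{enumerate}
\item[(R1)] A parabolic element preserves exactly one pencil, and a loxodromic element preserves none \cite{CGL,Lamy}.
\item[(R2)] The translation lengths of loxodromic elements are bounded below by a positive constant, the logarithm of Lehmer's number \cite{BC}.
\item[(R3)] In the Zariski topology of $\bp$, conjugations are homeomorphisms, and the elements of degree at most $d$ form a closed Noetherian subspace. The closure of a bounded subgroup is an affine algebraic group, on which its normaliser acts by algebraic automorphisms \cite[\S2]{BF}. Such an \emph{algebraic subgroup} is conjugate to a group of automorphisms of a smooth projective surface (see \cite[\S1.1]{LPU}).
\item[(R4)] A finitely generated subgroup consisting of elliptic elements is bounded. A finitely generated subgroup containing a parabolic element and no loxodromic element preserves a pencil of genus at most one \cite[Theorem~1.1 and \S1.1]{LPU}.
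\end{enumerate}

\subsection{Equivariant Sarkisov links}

Let $F\subseteq\bp$ be an algebraic subgroup, possibly finite. A \emph{model} of $F$ is a smooth projective surface $S$ with a birational map $\p^2\dashrightarrow S$ making the action of $F$ regular. It is a \emph{Mori fibre space} if it is a del Pezzo surface with $\rk\Pic(S)^F=1$, or if it is endowed with an equivariant conic bundle and $\rk\Pic(S)^F=2$. Such models exist by the equivariant minimal model program.

Let $\mathcal S(F)$ be the graph whose vertices are these Mori fibre spaces, up to isomorphisms compatible with the fibrations and the maps from $\p^2$, and whose edges are the equivariant Sarkisov links. A link is of one of two kinds. Either it is an elementary transformation between two conic bundles defining the same pencil, or it joins the two Mori fibre spaces given by the two extremal contractions of a del Pezzo model $S$ with $\rk\Pic(S)^F=2$.

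The equivariant Sarkisov theorem states that $\mathcal S(F)$ is connected. It goes back to Iskovskikh \cite{Isk}; for affine algebraic groups over perfect fields of any characteristic, see \cite[\S7]{SZ}. The normaliser of $F$ in $\bp$ acts on $\mathcal S(F)$.

The next proof extends the argument used for odd Hirzebruch surfaces in \cite[\S3.3]{FH}.

\begin{proposition}\label{prop:sarkisov}
Let $F$ be a solvable algebraic subgroup with $\ell(F)\ge3$. Assume that every del Pezzo model $S$ of $F$ with $\rk\Pic(S)^F=2$ is $\F_1$ or has degree $7$. Then all conic bundles in $\mathcal S(F)$ define the same pencil, and the normaliser of $F$ contains no loxodromic element.
\end{proposition}

\begin{proof}
Apart from elementary transformations, there are only two possible links. One joins $\p^2$ to the ruled surface $\F_1$, and is determined by a fixed point of $\p^2$. The other joins a del Pezzo vertex $\p^1\times\p^1$ to $\p^2$, and is determined by a fixed point of $\p^1\times\p^1$.

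On $\p^2$, the group $F$ has at most one fixed point, because the subgroup of $\PGL_3(k)$ fixing two points is metabelian. On a del Pezzo vertex $\p^1\times\p^1$, the group $F$ exchanges the rulings, so two fixed points cannot lie on a common fibre. Two fixed points would therefore give $F\subseteq(k^*)^2\rtimes\Z/2\Z$, which is metabelian. So here too there is at most one fixed point.

Consequently a del Pezzo vertex $\p^1\times\p^1$ has at most one neighbour, which is a plane. Delete all those which have a neighbour. The remaining graph is connected and invariant under the normaliser. In it, each del Pezzo vertex has at most one neighbour, which is a conic bundle.

If there is no conic bundle, this graph is a single del Pezzo surface. The normaliser acts regularly on it, and is bounded. Otherwise any two conic bundles are joined by elementary transformations, so they define the same pencil. The normaliser preserves this pencil, and we conclude by (R1).
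\end{proof}

\subsection{Criteria for bounding the second derived subgroup}

We consider the following situation:
\begin{equation}\tag{$*$}\label{star}
\parbox{0.85\textwidth}{$H$ is a solvable group, $F$ is a finite normal subgroup, and $H_+\supseteq F$ is a subgroup of index at most $2$ in $H$ such that $H_+/F$ is cyclic.}
\end{equation}
Put $M:=D^2H$. Since $H'\subseteq H_+$, we have $M\subseteq H_+'\subseteq F$.

\begin{lemma}\label{lem:cyclic}
Assume \eqref{star}, and let $N\subseteq F$ be normal in $H$. If $F/N$ has a characteristic cyclic subgroup $C$ which is its own centraliser in $F/N$, then $M\subseteq N$.
\end{lemma}

\begin{proof}
We may assume $N=1$. Since $\Aut(C)$ is abelian, $H'$ centralises $C$. Hence $H'\cap F$ lies in $C$ and is central in $H'$. The quotient $H'/(H'\cap F)\subseteq H_+/F$ is cyclic, so $H'$ is abelian.
\end{proof}

\begin{corollary}\label{cor:sylow}
Assume \eqref{star}. If the Sylow subgroups of odd order of $F$ are cyclic and its Sylow $2$-subgroups are metabelian, then $M$ is metabelian. The second condition holds whenever $2^7$ does not divide $|F|$.
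\end{corollary}

\begin{proof}
The Fitting subgroup of $F/O_2(F)$ is nilpotent of odd order, hence cyclic. As in any finite solvable group, it contains its centraliser. Lemma~\ref{lem:cyclic} gives $M\subseteq O_2(F)$.

For the last assertion, let $P$ be a non-abelian group of order dividing $2^6$. If $|P/P'|=4$, then $P$ has a cyclic subgroup of index $2$ \cite[III.11.9]{Huppert}. Otherwise $|P'|\le8$, and $P'$ is abelian because it is cyclic whenever its centre is \cite[III.7.8]{Huppert}.
\end{proof}

\begin{lemma}\label{lem:ranktwo}
Assume \eqref{star}. Let $H$ act linearly on $U=\FF_q^r$, where $q$ is prime and $r\le2$. If $r=1$, or $q=2$, or $F$ acts reducibly, then $M$ acts trivially on $U$.
\end{lemma}

\begin{proof}
Otherwise the image of $H$ is not metabelian, so $r=2$. By Lemma~\ref{lem:gl2}, $q$ is odd and the image of $H_+'\subseteq F$ contains an irreducible group $Q_8$.
\end{proof}

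\section{The normaliser theorem}\label{sec:normaliser}

\begin{theorem}[Normaliser theorem]\label{thm:normaliser}
Let $F\subseteq H\subseteq\bp$ satisfy \eqref{star}, and suppose that $H$ contains a loxodromic element. Then $M=D^2H$ is metabelian.
\end{theorem}

Since $M\subseteq F$, we may assume that $\ell(F)\ge3$. By Proposition~\ref{prop:sarkisov}, the group $F$ acts on a del Pezzo surface $S$ with
\[ \rk\Pic(S)^F=2, \]
where $S$ is $\p^1\times\p^1$ or has degree $d\le6$. If $d\le5$, then $F$ fixes a nonzero vector of $K_S^\perp$. It is therefore contained in a maximal parabolic subgroup of the Weyl group. We examine the surfaces in order of decreasing degree.

\subsection{The quadric}

Here $F$ preserves both rulings, so $F\subseteq\PGL_2(k)\times\PGL_2(k)$. Suppose that $M$ is not metabelian. Then one of its projections, say the first, is $\Sym_4$.

If the second projection of $M$ is metabelian, then $D^2M=D^2\Sym_4\times1$. This is a Klein group, normal in $H$, on which $M$ acts nontrivially. This contradicts Lemma~\ref{lem:ranktwo}.

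Otherwise both projections of $M$, hence of $F$, are $\Sym_4$. Then $M'\subseteq\Alt_4\times\Alt_4$, and the $H$-module $U:=M'/O_2(M')$ embeds in $(\Alt_4/\Alt_4')^2=\FF_3^2$, on which $F$ acts diagonally. Since $U$ maps onto the first factor, $M$ acts nontrivially on $U$. This again contradicts Lemma~\ref{lem:ranktwo}.

\subsection{Degree six}

We have $F\subseteq T\rtimes(\Sym_3\times\Z/2\Z)$. Suppose that $M$ is not metabelian. Its image in $\Sym_3\times\Z/2\Z$ is then non-abelian, so $N:=M'$ maps onto the subgroup $\langle\tau\rangle$ of order $3$, and $M$ acts nontrivially on $\langle\tau\rangle$.

The group $N'$ contains the image of the endomorphism $t\mapsto\tau(t)t^{-1}$ of the finite group $N\cap T$. The kernel of this endomorphism consists of points $(1:\zeta:\zeta^2)$ with $\zeta^3=1$, so its cokernel has order $1$ or $3$. Hence $N/N'$ has order $3$ or $9$. The $H$-module $U:=(N/N')\otimes\FF_3$ has dimension at most $2$, and maps $F$-equivariantly onto $\langle\tau\rangle$. By Lemma~\ref{lem:ranktwo}, $M$ acts trivially on $U$, a contradiction.

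\subsection{Degrees five and four}

The group $W(A_4)$ has order $120$, and the maximal parabolic subgroups of $W(D_5)$ have orders $192$, $120$, $48$ and $24$. Corollary~\ref{cor:sylow} applies.

\subsection{Degree three}\label{sec:three}

An automorphism of a del Pezzo surface which fixes $e_0$ and four of the other classes $e_i$ is trivial. Indeed, it descends to an automorphism of $\p^2$ fixing four points in general position. Every reflection of $W(E_6)$ is conjugate to the transposition of $e_1$ and $e_2$. So $F$ contains no reflection, and hence no Sylow $2$-subgroup of $W(E_6)$. Since $|W(E_6)|=2^7\cdot3^4\cdot5$, Corollary~\ref{cor:sylow} applies unless $9$ divides $|F|$.

The maximal parabolic subgroups have types $D_5$, $A_4A_1$, $A_2A_2A_1$ and $A_5$. Only the last two have order divisible by $9$, and $W(A_2A_2A_1)$ is metabelian. It remains to consider $F\subseteq W(A_5)=\Sym_6$ containing two disjoint $3$-cycles. A primitive solvable permutation group has prime power degree, and the stabiliser of a partition into three pairs has order $48$. Hence $F$ is contained in
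\[ \Sym_3\wr\Z/2\Z=(\Z/3\Z)^2\rtimes D_8,\qquad|D_8|=8. \]
As $F$ contains no reflection, its image in $D_8$ is a proper subgroup, hence abelian. So $F$ is metabelian.

\subsection{Degree two}

The Geiser involution fixes no nonzero vector of $K_S^\perp$, so it does not belong to $F$. Thus $F$ embeds in $\PGL_3(k)$. By Lemma~\ref{lem:pgl3}(3), its $2$-subgroups and its $p$-subgroups are metabelian. Since $|W(E_7)|=2^{10}\cdot3^4\cdot5\cdot7$, Corollary~\ref{cor:sylow} applies as soon as the Sylow $3$-subgroups of $F$ are cyclic.

Suppose first that $F$ lies in a parabolic subgroup of type
\[ D_6,\quad A_6,\quad D_5A_1,\quad A_5A_1,\quad A_4A_2\quad\text{or}\quad A_3A_2A_1. \]
The order of such a subgroup is not divisible by $27$. If $9$ divided $|F|$, then $F$ would contain one of its Sylow $3$-subgroups, hence a conjugate of a product of two adjacent simple reflections. Such a product is conjugate in $W(E_7)$ to the cyclic permutation of $e_1,e_2,e_3$, which fixes $e_0,e_4,\dots,e_7$. This is impossible by \S\ref{sec:three}. So the Sylow $3$-subgroups of $F$ are cyclic.

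The remaining type is $E_6$. Then $F$ preserves a $(-1)$-curve $E_1$, and also $E_2:=\gamma(E_1)$. These curves satisfy $E_1\cdot E_2=2$, and map isomorphically onto the same line of $\p^2$. Let $N$ be the kernel of the action of $F$ on $E_1$, and put $B:=F/N\subseteq\Aut(E_1)$. The group $N$ fixes the line pointwise, hence also $E_2$. The fixed locus of an automorphism of finite order not divisible by $p$ is smooth, so it cannot contain $E_1\cup E_2$ unless the automorphism is trivial. Therefore $N$ is a $p$-group.

If $p\ne3$, a Sylow $3$-subgroup of $F$ embeds in $\PGL_2(k)$. It is then cyclic, and we are done.

Let $p=3$. If $B$ fixes a point of $E_1$, then $F/O_3(F)$ is cyclic. Lemma~\ref{lem:cyclic} gives $M\subseteq O_3(F)$, which is metabelian. Otherwise $E_1\cap E_2$ is a pair of points exchanged by $B$. So $B$ is dihedral of order prime to $3$, and $N=O_3(F)$. The group $N$ is abelian, being a $p$-subgroup of the pointwise stabiliser $k^2\rtimes k^*$ of a line. If $B$ is abelian, then $F$ is metabelian. If not, Lemma~\ref{lem:cyclic} applied to the rotation subgroup of $B$ gives $M\subseteq N$.

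\subsection{Degree one}

Let $N$ and $B\subseteq\PGL_2(k)$ be the kernel and the image of the action of $F$ on $|-K_S|$. The group $N$ embeds in the automorphism group of an elliptic curve. That group has order dividing $24$, and its only involution is $\beta$. Since $\beta$ acts as $-1$ on $K_S^\perp$, it does not belong to $F$. Hence $|N|\in\{1,3\}$, and $F'$ centralises $N$. So $F'$ is a central extension of $B'$ by $F'\cap N$.

We go through the types of Lemma~\ref{lem:pgl2}. In type (c), Lemma~\ref{lem:gl2} provides an element of $F$ acting as $-I\neq I$ on $H^0(S,-K_S)$. It belongs to $N$ and has even order, which is impossible. In type (b), the group $B'$ is cyclic, so $F'$ is abelian.

In type (a), $B$ has an abelian normal $p$-subgroup with cyclic quotient. If $p\ne3$, then $F'$ is a central extension of an abelian $p$-group by an abelian group of coprime order, so it is abelian. If $p=3$, then $O_3(F)$ is metabelian and $F/O_3(F)$ is cyclic, so $M\subseteq O_3(F)$ by Lemma~\ref{lem:cyclic}.

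This completes the proof of Theorem~\ref{thm:normaliser}. \qed

\section{Solvable groups containing a loxodromic element}\label{sec:lox}

\subsection{Invariance of the axis}

Over $\C$ the following lemma is due to Urech \cite{Urech}. It is closely related to Shepherd-Barron's rigidity theorem \cite{SB}. We give a short proof valid in any characteristic.

\begin{lemma}\label{lem:axis}
A solvable group $H\subseteq\bp$ containing a loxodromic element $f$ preserves its axis $\Ax(f)$.
\end{lemma}

\begin{proof}
We first show that an element $g\in\bp$ fixing one endpoint of $\Ax(f)$ fixes the other. We may assume that $g$ fixes the attracting endpoint. Choose $x\in\Ax(f)$. The distance between $f^nx$ and $gf^nx$ is bounded for $n\ge0$, so the elements $g_n:=f^{-n}gf^n$, $n\ge0$, have bounded degree. Their Zariski closure $Z$ is bounded and Noetherian by (R3).

The homeomorphism $c\colon u\mapsto f^{-1}uf$ satisfies $c(Z)\subseteq Z$. The decreasing sequence of closed sets $c^m(Z)$ stabilises, and since $c$ is bijective we get $c(Z)=Z$. So $g_n\in Z$ for all $n\in\Z$. The distance between $f^nx$ and $gf^nx$ is thus also bounded for $n\le0$, and $g$ fixes the repelling endpoint.

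Now let $h\in H$. The elements $f$ and $hfh^{-1}$ have a common fixed point at infinity, since otherwise suitable powers would generate a non-abelian free group. By the above they have the same axis, that is, $h(\Ax(f))=\Ax(f)$.
\end{proof}

\subsection{Infinite bounded normal subgroups}

In the next proof, the reduction to automorphisms of a commutative algebraic group is Cantat's argument \cite[Appendix]{DP}. Its extension to positive characteristic is due to Shepherd-Barron \cite{SB}; see also \cite[\S3.3]{CGL}.

\begin{proposition}\label{prop:infinite}
Let $H\subseteq\bp$ be a solvable group containing a loxodromic element $f$ and an infinite bounded normal subgroup $F$. Then $\ell(H)\le3$.
\end{proposition}

\begin{proof}
The closure of $F$ is a solvable algebraic group of positive dimension, normalised by $H$. Let $A$ be minimal among its nontrivial closed connected subgroups normalised by $H$. By minimality $A$ is commutative, and it is a torus or unipotent. On a model, $A$ has an open orbit $U$. Indeed, its field of invariants would otherwise define an $f$-invariant pencil, contrary to (R1).

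After choosing an origin, $U$ is a quotient group of $A$, on which $A$ acts by translations. For $h\in H$, the locus where $h\colon U\dashrightarrow U$ is a local isomorphism is nonempty and $A$-invariant. So $h$ is an automorphism of the variety $U$. As it normalises the translations, it is the product of a translation and a group automorphism $h_0$. The maps $h_0$ form a solvable group $\Lambda$, and $\ell(H)\le1+\ell(\Lambda)$. It suffices to show that $\Lambda$ is metabelian.

If $U$ is a torus, then $\Lambda\subseteq\GL_2(\Z)$. Finite subgroups of $\SL_2(\R)$ are cyclic, so $\Lambda$ is metabelian by Lemma~\ref{lem:gl2}.

If $U$ is unipotent, it is isomorphic to $\A^2$ as a variety, and $\Lambda\subseteq\Aut(\A^2)$ fixes the origin. The element $f_0$ is loxodromic, because $f^n\in Af_0^n$ and $A$ is bounded. By the Jung--van der Kulk theorem, $\Aut(\A^2)$ acts without inversion on a tree. Vertex stabilisers are conjugate to the affine group or to the elementary group, and edge stabilisers to the group of triangular affine maps. Thus $f_0$ fixes no vertex and acts hyperbolically.

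Since $\Lambda$ contains no non-abelian free group, a subgroup $\Lambda_+$ of index at most $2$ fixes an end of the tree. Let $\Lambda_0$ be the kernel of the homomorphism $\Lambda_+\to\Z$ measuring translation towards this end. Then $D^2\Lambda\subseteq\Lambda_+'\subseteq\Lambda_0$. Each finitely generated subgroup of $\Lambda_0$ fixes an edge of the tree and the origin of $\A^2$. It is therefore conjugate, by an automorphism fixing the origin, to a group of triangular linear maps.

It follows that the differential at the origin $\delta\colon\Lambda\to\GL_2(k)$ is injective on $\Lambda_0$, and that $\delta(\Lambda_0)$ contains no irreducible $Q_8$. By Lemma~\ref{lem:gl2}, $\delta(\Lambda)$ is metabelian. Hence $D^2\Lambda\subseteq\Lambda_0\cap\ker\delta=1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lox}]
We may assume $k$ algebraically closed. Let $H$ be solvable and let $f\in H$ be loxodromic. By Lemma~\ref{lem:axis}, $H$ acts on the line $\Ax(f)$. Let $F$ be the kernel of this action, and let $H_+$ be the subgroup acting by translations. The group $F$ is bounded, and $H_+/F$ is cyclic by (R2). If $F$ is infinite, then $\ell(H)\le3$ by Proposition~\ref{prop:infinite}. If $F$ is finite, then \eqref{star} holds and $\ell(H)\le4$ by Theorem~\ref{thm:normaliser}.
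\end{proof}

\section{Proof of the main theorem}\label{sec:proof}

\subsection{Subgroups of derived length five}

\begin{proof}[Proof of Theorem~\ref{thm:extremal}]
By Theorem~\ref{thm:lox}, the group $G$ contains no loxodromic element.

1) Suppose that $G$ contains a parabolic element $g$. By (R4), each finitely generated subgroup containing $g$ preserves a pencil of genus at most one. By (R1), this pencil does not depend on the subgroup. So $G$ preserves it, and Proposition~\ref{prop:pencil} gives $\ell(G)=5$ and (i).

2) Suppose that all elements of $G$ are elliptic. Let $(G_i)$ be the directed family of Zariski closures of the finitely generated subgroups of $G$ of derived length at least $5$. By (R3) and (R4), these are solvable algebraic subgroups, and their union contains $G$. Take a Mori fibre space for $G_i$; if it is a plane with a fixed point, blow up that point. By Proposition~\ref{prop:dp} and Lemma~\ref{lem:pgl3}, we obtain one of the following models:
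\begin{enumerate}
\item[(A)] a conic bundle;
\item[(B)] a plane on which $G_i$ preserves a line;
\item[(C)] the Fermat cubic, with $p=2$ and $G_i=\GU_3(2)$.
\end{enumerate}
In cases (A) and (B) we have $p\ne2$, by Proposition~\ref{prop:pencil} and Lemma~\ref{lem:pgl3}. So if $p=2$, all the $G_i$ have order $648$. They are then all equal to $G$, and (iii) holds.

Let $p\ne2$. Fix a member $G_0$ of the family, and keep only the $G_i$ containing it. By Proposition~\ref{prop:dp}, the only possible del Pezzo models of $G_0$ are $\p^2$ and $\F_1$. A model of type (B) is a vertex of $\mathcal S(G_0)$. A model of type (A) yields a vertex of $\mathcal S(G_0)$ defining the same pencil, after contracting some components of fibres.

If all the models are of type (A), their pencils coincide by Proposition~\ref{prop:sarkisov}. Then $G$ preserves this pencil, and Proposition~\ref{prop:pencil} gives $\ell(G)=5$ and (i).

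Suppose that some model is of type (B), so that $G_0\subseteq\Aff_2(k)$. The linear part of $G_0$ has derived length $4$, so $G_0$ acts on the line at infinity as $\Sym_4$ and has no fixed point there. It has no fixed point in $\A^2$ either, since $\psi(\GL_2(k))\le4$. No link starts from this plane, which is thus the only vertex of $\mathcal S(G_0)$. Hence all the $G_i$ act regularly on it, and so does $G$. Lemma~\ref{lem:pgl3} gives $\ell(G)=5$ and (ii).
\end{proof}

\subsection{Lower bounds}\label{sec:examples}

From now on $k$ is an arbitrary field. The group $\PGL_2(k)$ always contains $\Sym_3$. Moreover,
\begin{equation}\label{eq:S4}
\Sym_4\hookrightarrow\PGL_2(k)\iff\operatorname{char}k\ne2\text{ and $-1$ is a sum of two squares in }k.
\end{equation}
This is \cite[Proposition~1.1]{Beauville} if $\operatorname{char}k\ne2,3$. In characteristic $3$ both sides are true, since $\PGL_2(\FF_3)\simeq\Sym_4$. In characteristic $2$ both are false, by Lemma~\ref{lem:pgl2}.

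For $k=\C$ and $B=\Sym_4$, the following example is that of \cite[\S5.2]{FH}.

\begin{lemma}\label{lem:example}
Let $B\subseteq\PGL_2(k)$ be a finite solvable group with $\ell(B)=r\ge1$. Then $G:=\Aff_1(k(y))\rtimes B\subseteq\bp$ has derived length $r+2$.
\end{lemma}

\begin{proof}
Clearly $\ell(G)\le r+2$. Choose a closed point of $\p^1_k$ with trivial stabiliser in $B$, outside the orbit of $\infty$. If $k$ is infinite, all but finitely many rational points qualify. If $k$ is finite, take a point of prime degree $n>|B|$. Its stabiliser acts on its $n\ge3$ geometric points through a cyclic group of order $n$, so it fixes them all and is trivial.

Let $a\in k[y]$ be the minimal polynomial of this point. The functions $a\circ g$, $g\in B$, are multiplicatively independent. So $k(y)^*\rtimes B$ contains the regular wreath product $\Z\wr B$, which has derived length $r+1$. Therefore $D^rG$ contains a map $(cx,y)$ with $1\ne c\in k(y)^*$. Its commutator with $(x+b,y)$ is $(x+(c-1)b,y)$. By induction on $i$, all the maps $(x+b,y)$, $b\in k(y)$, lie in $D^iG$ for $i\le r+1$.
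\end{proof}

Taking $B=\Sym_3$ gives $\psi(\bp)\ge4$ for every field. Taking $B=\Sym_4$ gives $\psi(\bp)\ge5$ under the conditions \eqref{eq:S4}.

Let $\omega$ generate $\FF_4^*$. The Fermat cubic over $\FF_4$ contains the skew lines $X+Y=Z+W=0$ and $X+\omega Y=Z+\omega W=0$, so it is rational over $\FF_4$. Hence $\GU_3(2)\subseteq\bp$ and $\psi(\bp)\ge5$ whenever $\FF_4\subseteq k$.

\begin{remark}\label{rem:finite}
In positive characteristic, if the value $5$ is attained, then it is attained by a finite group. For $p=2$ this is $\GU_3(2)$. For $p$ odd, let $\Lambda\subseteq\GL_2(\FF_p)$ be the preimage of $\Sym_4\subseteq\PGL_2(\FF_p)$. Then $D^3\Lambda=\{\pm I\}$, so $\FF_p^2\rtimes\Lambda$ has derived length $5$. In characteristic zero, finite solvable subgroups have derived length at most $4$ \cite[Theorem~2]{FH}.
\end{remark}

\subsection{Descent to the base field}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
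The lower bounds have just been proved. Theorem~\ref{thm:extremal}, applied over an algebraic closure $\bar k$, gives $\psi(\bp)\le5$. Let $G\subseteq\bp$ be solvable with $\ell(G)=5$. We must show that $k$ satisfies one of the first two conditions of the theorem. In odd characteristic there is nothing to prove, since $-1$ is a sum of two squares in $\FF_p$.

The group $\Gamma:=\Aut(\bar k/k)$ acts on $K:=\bar k(x,y)$ through the coefficients, and this action commutes with that of $G$.

1) Suppose that $\operatorname{char}k=2$. Then $G$ is in case (iii), and $K$ is the function field of the Fermat cubic $S$. The group $G$ contains the map $z$ multiplying $W$ by $\omega$, whose fixed locus is the elliptic curve $C=\{W=0\}$. Exceptional divisors over $S$ are rational. So the valuation $\nu$ of $C$ is the only divisorial valuation of $K$ which is preserved by $z$, and whose residue field has positive genus and is fixed pointwise by $z$. Hence $\Gamma$ preserves $\nu$.

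Let $\mathfrak m$ be the maximal ideal of $\nu$. The element $z$ acts on $\mathfrak m/\mathfrak m^2$ as multiplication by $\omega^{\pm1}$, and it commutes with the semilinear action of $\Gamma$. So $\Gamma$ fixes $\omega$. Being separable over $k$, the element $\omega$ lies in $k$, and $\FF_4\subseteq k$.

2) Suppose that $\operatorname{char}k=0$ and that $G$ is in case (i), with invariant pencil $L\subseteq K$. A finite subgroup is defined over a subfield which embeds in $\C$, and so has derived length at most $4$ by \cite[Theorem~2]{FH}. Thus $G$ is infinite, and so is the kernel $N$ of its action on $L$. The fixed field $K^N$ therefore has transcendence degree at most one. As it contains $L$, it equals $L$.

Hence $L$ is $\Gamma$-stable, and $L=L_0\otimes_k\bar k$ with $L_0=L\cap k(x,y)$. By L\"uroth's theorem for subfields of $k(x,y)$ of transcendence degree one, $L_0=k(t)$. The action of $G$ on $L_0$ embeds $G/N\simeq\Sym_4$ in $\PGL_2(k)$, and we conclude by \eqref{eq:S4}.

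3) Suppose that $\operatorname{char}k=0$ and that $G$ is in case (ii). Write $K=\bar k(u,v)$, where $G$ acts affinely in the coordinates $u,v$. The group $V:=D^4G$ is a nontrivial group of translations. Its Zariski closure is a linear subspace invariant under the linear part of $G$, which is irreducible. So $V$ is dense in $\bar k^2$. Consider
\[ P:=\{\varphi\in K\mid\varphi\circ g-\varphi\in\bar k\text{ for all }g\in V\}. \]
The partial derivatives of an element of $P$ are $V$-invariant, hence constant. Thus $P$ is spanned by $1,u,v$. By its definition $P$ is $\Gamma$-stable, so $P=P_0\otimes_k\bar k$ with $P_0=P\cap k(x,y)$. The action of $G$ on the two-dimensional $k$-vector space $P_0/k$ has projective image $\Sym_4$. We conclude once more by \eqref{eq:S4}.
\end{proof}

\end{document}
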